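\documentstyle[twocolumn,prl,aps]{revtex}
\begin{document}
\tighten
\title{Exponentially large negative magnetoresistance from level
shifting in the nearest-neighbor hopping conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{\rm }
\address{\mbox{ }}
\address{\parbox{14cm}{\rm \mbox{ }\mbox{ }
We give an analytic theory of the negative magnetoresistance that level
shifting induces in arrays of non-magnetic clusters. For parabolic
clusters filled up to shell $M$, a magnetic field lowers the activation
energy of every sample, first linearly in $B$ and then by a factor of at
least about $M/2$. Thus $\Delta R/R$ approaches $-100\%$ exponentially on
cooling. With random energy offsets and fixed tunneling strength, level
splitting cannot raise the mean resistance at any temperature. For
$g$-fold shells there is a field at which $R(B,T)=g^2R(0,gT)$, and the
gain $g$ in the activation energy is optimal up to a constant. At large
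cluster separation $d$ the magnetoresistance changes sign at
$T^*\propto 1/(Bd^2)$. The exponential effect survives a charging energy
below a fraction of the mean level spacing, and in a cubic array it
disappears above $1.7$ spacings.}}
\address{\mbox{ }}
\address{\parbox{14cm}{\rm PACS numbers: 72.20.Ee, 72.20.My, 72.80.Tm}}
\maketitle

Hopping conductors show negative magnetoresistance (MR) for several
different reasons. In variable-range hopping it can come from the
interference of forward tunneling paths\cite{nss} or from spin
memory\cite{agam}, while the Zeeman splitting of interacting sites gives a
positive MR\cite{matveev}. A field can also enlarge the overlap of states
that carry orbital momentum\cite{wx,overlap}. That it can lower the
activation energy of a quantum dot array was pointed out by Raikh and
Glazman\cite{raikh}. Motivated by experiments on granular
metals\cite{expt}, Wang, Ma, and Xie\cite{wmx} proposed that the Zeeman
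splitting of degenerate shells assists nearest-neighbor hopping by bringing
levels closer to the Fermi energy. They computed the resistance of two
clusters and of a $10\times10$ array. They found drops exceeding $80\%$,
and a change of sign with temperature and with cluster separation. To our
knowledge, it has not been determined how large this effect can be, whether
its sign is general, or whether it survives in a macroscopic array and in
the presence of charging. In this letter we answer these questions
analytically. We show that the resistance falls by an exponentially large
factor, find the best possible exponent up to a constant, and obtain both
sign changes from one formula.

The size of the effect is set by two level spacings. One is the distance
$\Delta$ between shells. The other is the mean spacing $\delta=\Delta/2g$,
where $g$ is the number of orbital states in a shell. At zero field the
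levels are bunched, and a typical cluster has none closer to the Fermi
energy than a distance of order $\Delta$. A field that spreads the shells
evenly reduces this distance to order $\delta$, and the distance enters the
resistance through an Arrhenius exponent. A charging energy $U$ spreads the
addition energies already at zero field, so it competes with the field. We
first set $U=0$ and restore it later.

We use the cluster model of Ref.~\cite{wmx}. An electron in a cluster
centered at the origin of the $xy$-plane has the Hamiltonian
\begin{equation}
H=\frac{1}{2m}\Big(\vec p-\frac ec\vec A\Big)^2
+\frac12m\omega^2(x^2+y^2)+\mu_B\sigma B+\phi ,
\label{ham}
\end{equation}
where $\vec A=(-By/2,Bx/2,0)$, $B\ge0$, and $\sigma=\pm1$. The frequency
$\omega$ and the offset $\phi$ may vary from cluster to cluster. Energies
are measured from a fixed Fermi level. With $\omega_c=eB/2mc$ and
$\Omega=(\omega^2+\omega_c^2)^{1/2}$, the levels are
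\begin{equation}
E=(M+1)\hbar\Omega-j\hbar\omega_c+\sigma r\hbar\omega_c+\phi ,
\label{levels}
\end{equation}
where $r=m/m_e$ and $j=-M,-M+2,\ldots,M$. For each spin, the field turns
shell $M$ into a ladder of $g=M+1$ levels with step $h=2\hbar\omega_c$. We
retain finitely many shells, including those next to the Fermi level.

Take two clusters at $(\mp d/2,0)$. The tight-binding matrix element
between states of equal spin is\cite{wx}
\begin{equation}
t\propto\int\Big[\psi_1^*\partial_x\psi_2-\psi_2\partial_x\psi_1^*
-\frac{2ie}{c\hbar}A_x\psi_1^*\psi_2\Big]_{x=0}dy .
\label{bardeen}
\end{equation}
Here $\psi_{1,2}$ are the displaced oscillator states, multiplied by the
gauge factors $\exp(\mp im\omega_cdy/2\hbar)$. Each oscillator state is a
Gaussian times a polynomial, whose top-degree term is a product of $M$
factors $x\pm iy$. With $\bar\Omega=(\Omega_1+\Omega_2)/2$, the integrand
is therefore
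\[
Q(d,y)\exp\Big[-\frac{m\bar\Omega}{\hbar}\Big(\frac{d^2}4+y^2\Big)
+\frac{im\omega_cdy}{\hbar}\Big],
\]
where $Q$ is a polynomial. Its top-degree part is proportional to
$\bar\Omega d+2i\omega_cy$ times factors $d/2\pm iy$. Shifting $y$ by
$y_0=i\omega_cd/2\bar\Omega$ gives
\begin{equation}
|t|^2=|P(d)|^2\exp\Big[-\frac{md^2}{2\hbar}
\Big(\bar\Omega+\frac{\omega_c^2}{\bar\Omega}\Big)\Big],
\label{t}
\end{equation}
with $P$ a polynomial. At $y=y_0$ the factors just listed equal
$d(\bar\Omega-\omega_c^2/\bar\Omega)$ and $(d/2)(1\mp\omega_c/\bar\Omega)$.
None vanishes, because $\bar\Omega>\omega_c$, so the leading coefficient
of $P$ is nonzero. At a given field, all the matrix elements are thus
nonzero except at finitely many values of $d$, which we exclude.

As in Ref.~\cite{wmx}, the array is treated as a resistor network, with one
electrochemical potential for each cluster. Adding the Miller--Abrahams
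conductances\cite{se} of all pairs of levels of equal spin, and dropping a
common prefactor, we have
\begin{eqnarray}
G_{ij}&=&\sum_{\alpha\beta}|t_{\alpha\beta}|^2
e^{-\varepsilon(E_{i\alpha},E_{j\beta})/kT},\label{G}\\
\varepsilon(u,v)&=&{\textstyle\frac12}(|u|+|v|+|u-v|).\nonumber
\end{eqnarray}
Note that $\varepsilon(u,v)$ is the length of the shortest interval
containing $0$, $u$, and $v$. The resistance between two sets of clusters,
which serve as electrodes, is given by
\begin{equation}
R^{-1}=\min_V\sum_{\langle ij\rangle}G_{ij}(V_i-V_j)^2 ,
\label{dirichlet}
\end{equation}
with $V=0$ on one set and $V=1$ on the other.

Let $\varepsilon_{ij}$ be the smallest $\varepsilon$ in Eq.~(\ref{G}). Let
$E_c$ be the largest $\varepsilon_{ij}$ along a path between the
electrodes, minimized over paths. The critical-path argument\cite{ahl}
gives, for an array with $N_b$ bonds,
\begin{equation}
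\frac{A_-}{N_b}\,e^{-E_c/kT}\le R^{-1}\le N_bA_+\,e^{-E_c/kT},
\label{crit}
\end{equation}
where $A_-$ is the smallest $|t_{\alpha\beta}|^2$ and $A_+$ is the largest
$\sum|t_{\alpha\beta}|^2$ of a bond. The lower bound follows by keeping
only the best path. For the upper bound, put $V=0$ on the clusters that can
be reached from the first electrode through bonds with
$\varepsilon_{ij}<E_c$, and $V=1$ elsewhere. Hence $E_c$ is the activation
energy.

Let us begin with two clusters. Let $u$ and $v$ be the energies of the two
shells that give $\varepsilon_{ij}$ at zero field. Suppose that, for one
spin direction, the field spreads each of them into a ladder with steps at
most $h$, which reaches at least $W\ge0$ above and below its zero-field
energy. We claim that
\begin{equation}
\varepsilon_{ij}(B)\le\max\{\varepsilon_{ij}(0)-W,\;h\}.
\label{bond}
\end{equation}
There are two possibilities for the ladder that comes from $u$. It may
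straddle the Fermi energy, and then it has a level in $[0,h]$ and a level
in $[-h,0]$. Otherwise it lies on the same side as $u$, and has a level
within $|u|-W$ of the Fermi energy. The same holds for $v$. If both ladders
straddle, two levels in $[0,h]$ give $\varepsilon\le h$. If only the first
does, we choose its level on the side of $v$ and get
$\varepsilon\le\max\{h,|v|-W\}$, where $|v|\le\varepsilon_{ij}(0)$. If
neither does, both levels approach the Fermi energy by at least $W$ without
crossing it, and $\varepsilon$ falls by at least $W$. This proves
Eq.~(\ref{bond}). In the other direction, if no level moves by more than
$W'$, then $\varepsilon_{ij}$ falls by at most $2W'$.

Both bounds are nondecreasing in $\varepsilon_{ij}(0)$, so they pass from
single bonds to $E_c$. To find $W$, take $\sigma=-1$ in
Eq.~(\ref{levels}). The ladder has half-width $M\hbar\omega_c$, and its
center moves by $(M+1)\hbar(\Omega-\omega)-r\hbar\omega_c$. We have
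$0\le\Omega-\omega\le\omega_c^2/2\omega$. In the field range
\begin{equation}
(M+1)\omega_c\le2(1+r)\omega
\label{range}
\end{equation}
the center therefore moves by at most $\rho\hbar\omega_c$, where
$\rho=\max\{1,r\}$. Let $M_0$ and $M_1$ be the smallest and the largest
index of the shells that give the $\varepsilon_{ij}(0)$, and assume
$M_0>\rho$. We may then take $W=(M_0-\rho)\hbar\omega_c$. For every array
and every realization of the disorder,
\begin{eqnarray}
E_c(B)&\le&\max\{E_c(0)-(M_0-\rho)\hbar\omega_c,\;2\hbar\omega_c\},
\nonumber\\
E_c(B)&\ge&E_c(0)-2W' .
\label{main}
\end{eqnarray}
Since $W'=O(B)$, a nonzero activation energy starts to fall linearly with
the field.

The two entries of the maximum are equal at the field $B_0$ given by
$\hbar\omega_c=E_c(0)/(M_0+2-\rho)$. Because $E_c(0)\le\hbar\omega_{\max}$,
this field satisfies Eq.~(\ref{range}) whenever
$(M_1+1)\omega_{\max}\le2(1+r)(M_0+2-\rho)\omega_{\min}$. Then
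\begin{equation}
E_c(B_0)\le\frac{2E_c(0)}{M_0+2-\rho},
\label{factor}
\end{equation}
and Eq.~(\ref{crit}) gives
\begin{equation}
\frac{R(B_0)}{R(0)}\le C\exp\Big[-\frac{M_0-\rho}{M_0+2-\rho}\,
\frac{E_c(0)}{kT}\Big],
\label{giant}
\end{equation}
where $C=N_b^2A_+(0)/A_-(B_0)$ does not depend on $T$. This is our main
result. The MR tends to $-100\%$, and for large $M_0$ the field removes
nearly all of the activation energy.

As an example, take the two clusters of Ref.~\cite{wmx}, with frequencies
$\omega_0$ and $0.965\omega_0$, Fermi energy $11.75\hbar\omega_0$,
$\hbar\omega_0=4.7$ meV, and $r=1.1$. Their $M=11$ shells lie at
$0.25\hbar\omega_0$ and $-0.17\hbar\omega_0$, so that $E_c(0)=2.0$ meV. By
Eq.~(\ref{main}), $E_c$ is at most $0.34$ meV at $3.2$ T.

Exact statements at all temperatures are possible when the offsets are
fully random. This limit is natural for large clusters, where a relative
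spread of $\omega$ above $1/M$ displaces the shells by more than their
spacing. We make two assumptions. (a) The joint distribution of the
zero-field levels and matrix elements is unchanged if the spectrum of each
cluster is shifted rigidly by an arbitrary amount. (b) The field splits
every shell into sublevels displaced by $x_\alpha+\sigma z$, where
$z=\mu_BB$. The total $|t|^2$ between two shells stays fixed, and for each
spin the pair $(\alpha,\beta)$ takes a share $p_\alpha p_\beta/2$ of it, as
for a point contact. The shifts $x_\alpha$ and the weights $p_\alpha$, with
$\sum p_\alpha=1$, are arbitrary but not random. Under these assumptions,
for any array and any $B$ and $T$,
\begin{equation}
\langle R(B)\rangle\le\langle R(0)\rangle,\qquad
\langle\ln R(B)\rangle\le\langle\ln R(0)\rangle ,
\label{sign}
\end{equation}
where the brackets denote the disorder average.

To prove this, introduce auxiliary shifts $\eta_i=x_{\alpha_i}+\sigma z$.
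The $\alpha_i$ are drawn independently with probabilities $p_\alpha$, and a
single sign $\sigma$ is drawn for the whole array. An overbar denotes the
average over this choice. Let $G^0_{ij}[\eta]$ and $R_0[\eta]$ refer to the
zero-field array in which the spectrum of cluster $i$ is shifted by
$\eta_i$. Assumption (b) says that $G_{ij}(B)=\overline{G^0_{ij}[\eta]}$
for all bonds at once. By Eq.~(\ref{dirichlet}), $R^{-1}$ is a minimum of
linear functions of the $G_{ij}$, so it is concave\cite{shannon}. Hence
$R^{-1}(B)\ge\overline{R_0^{-1}[\eta]}$. For any increasing concave $\Phi$,
Jensen's inequality then gives
\[
\langle\Phi(R^{-1}(B))\rangle\ge
\overline{\langle\Phi(R_0^{-1}[\eta])\rangle}
=\langle\Phi(R^{-1}(0))\rangle ,
\]
where the equality is assumption (a). The choices $\Phi(x)=-1/x$ and
$\Phi(x)=\ln x$ give Eq.~(\ref{sign}). In this ensemble, therefore, a
positive mean MR must come from the matrix elements.

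The simplest such ensemble is an idealization of Eq.~(\ref{levels}) for
large $M$, which we call the periodic model. The shells have equal spacing
$\Delta$ and $g$ orbital states each. The offsets $\phi_i$ are independent
and uniform over a period, $x_\alpha=\alpha h$ with
$\alpha=0,\ldots,g-1$, and $p_\alpha=1/g$. The total $|t|^2$ between two
shells is a given number $\tau_{ij}$. At the field $B_1$ where
$h=\Delta/g$, the ladders join into one. If $2z$ is a multiple of $h$, as
it is for $m=m_e$ or for negligible spin splitting, the two spins have the
same ladder. Using the homogeneity of $\varepsilon$, we obtain
\[
G_{ij}(B_1)=\frac{\tau_{ij}}{g^2}\sum_{n,n'}
\exp\Big[-\frac{\varepsilon(\phi_i'+n\Delta,\phi_j'+n'\Delta)}{gkT}\Big],
\]
where $\phi_i'=g(\phi_i+z)$. The $\phi_i'$ are again independent and
uniform modulo $\Delta$. The right side is $g^{-2}$ times the zero-field
conductance at temperature $gT$. Thus, in distribution and for any array,
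\begin{equation}
R(B_1,T)=g^2R(0,gT),\qquad E_c(B_1)=E_c(0)/g .
\label{scaling}
\end{equation}
The field acts as if it heated the sample by a factor $g$. For other values
of $z$, Eq.~(\ref{sign}) applied to the joined ladder shows that the mean
resistance is no larger.

Next we turn to large square or cubic arrays of side $L$ in the periodic
model, with $\tau_{ij}=\tau$ and $z=0$. Let $a_i$ and $b_i$ be the
distances from the Fermi energy to the nearest levels above and below it.
Then
\begin{eqnarray}
\varepsilon_{ij}=\min\{&&\max(a_i,a_j),\;\max(b_i,b_j),\nonumber\\
&&a_i+b_j,\;b_i+a_j\}.
\label{ab}
\end{eqnarray}
Call a cluster active at energy $E$ if $\min(a_i,b_i)\le E$. For
$\varepsilon_{ij}\le E$ it is necessary that both clusters be active, and
it is sufficient that $a_i,a_j\le E$. If the gaps between successive levels
in one period are $s_l$, the probability of $a_i\le E$ is
\begin{equation}
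F(E)=\sum_l\min(s_l,E)\Big/\sum_ls_l ,
\end{equation}
and the probability of being active is $F(2E)$.

We use the following facts on independent site percolation\cite{grimmett}.
Above the threshold $p_c$, a large box is crossed with probability tending
to one. Below it, the size of a connected group has an exponential tail.
The thresholds are $p_c\approx0.593$ for the square lattice and
$p_c\approx0.312$ for the cubic lattice\cite{stauffer}. It follows that as
$L\to\infty$, with probability tending to one and up to an arbitrarily
small margin,
\begin{equation}
E^*/2\le E_c\le E^*,\qquad F(E^*)=p_c .
\label{perc}
\end{equation}
Percolation estimates of this kind are familiar for Coulomb-blockade
arrays\cite{elteto}. Here there are $g-1$ gaps $h$ and one gap
$\Delta-(g-1)h$, so that for $h\le\Delta/g$
\begin{equation}
E^*=\max\{p_c\Delta-(g-1)h,\;p_c\Delta/g\}.
\label{curve}
\end{equation}
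This fixes $E_c(B)$ to within a factor of two, from the linear decrease up
to saturation. It also lets us test whether other splitting patterns could
do better. Any arrangement of the $2g$ states of a period, with or without
spin splitting, has $F(E)\le2gE/\Delta$. The lower bound in
Eq.~(\ref{perc}) then gives $E_c\ge p_c\Delta/4g\ge E_c(0)/4g$. No pattern
can improve on the gain $g$ by more than a factor of four.

The constant in Eq.~(\ref{giant}) grows with the array, so we also take
$L\to\infty$ at a fixed temperature $kT\le\Delta$. Let $D$ be the
dimension, and fix $E<p_c\Delta/2$. At zero field the active clusters do
not percolate. Divide the array into connected groups of active clusters
and single inactive clusters. In Eq.~(\ref{dirichlet}), give each group the
value that a uniform potential gradient takes at one of its members, chosen
on an electrode if there is one. If some group touches both electrodes,
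which is exponentially unlikely in $L$, use the uniform gradient instead.
A bond between different groups has an inactive end. Summing the geometric
tails in Eq.~(\ref{G}), its conductance is at most a constant times
$\tau e^{-E/kT}$. The potential drop across it is at most $(n_i+n_j)/L$,
where $n_i$ is the size of the group containing $i$. Since
$\langle n_i^2\rangle$ is bounded,
$\langle R^{-1}(0)\rangle\le C_E\tau L^{D-2}e^{-E/kT}$ for large $L$, with
$C_E$ independent of $T$ and $L$. At $B_1$, on the other hand, every bond
has $G_{ij}\ge\tau g^{-2}e^{-\Delta/gkT}$. Keeping only the straight rows
of bonds, we obtain
\begin{equation}
\limsup_{L\to\infty}\frac{\langle R^{-1}(0)\rangle}
{\langle R^{-1}(B_1)\rangle}\le C_Eg^2e^{-(E-\Delta/g)/kT}.
\label{bulk}
\end{equation}
The bulk MR is therefore exponentially large for $g>2/p_c$, that is, for
$g\ge4$ in a square array and $g\ge7$ in a cubic one.

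We now return to the oscillator model to find the dependence on the
separation. Consider a finite array with a common $\omega$ and $d$, and
with arbitrary offsets. By Eq.~(\ref{t}), all the matrix elements share one
exponential factor, and $\ln|P|=O(\ln d)$. Equation (\ref{crit}) then
gives, for large $d$ at fixed $B$ and uniformly in $T$,
\begin{eqnarray}
\ln\frac{R(B)}{R(0)}&=&\Lambda-\frac{E_c(0)-E_c(B)}{kT}+O(\ln d),
\label{compete}\\
\Lambda&=&\frac{md^2}{2\hbar}
\Big(\Omega-\omega+\frac{\omega_c^2}{\Omega}\Big).\nonumber
\end{eqnarray}
In $\Lambda$, the term $\Omega-\omega$ is due to magnetic confinement and
the last term is due to interference. When $E_c(B)<E_c(0)$, the MR is
negative below the temperature $T^*=[E_c(0)-E_c(B)]/k\Lambda$ and positive
above it, outside a window of relative width $O(d^{-2}\ln d)$. In a weak
field, $\Lambda\simeq3md^2\omega_c^2/4\hbar\omega$ and
$E_c(0)-E_c(B)\simeq\gamma\hbar\omega_c$. By Eq.~(\ref{main}), $\gamma$ is
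finite and at least $M_0-\rho$. Hence
\begin{equation}
kT^*\simeq\frac{4\gamma\hbar^2\omega}{3md^2\omega_c}
\propto\frac1{Bd^2}.
\label{tstar}
\end{equation}
Raising $T$ and raising $d$ cross the same boundary, both in the direction
found numerically in Ref.~\cite{wmx}.

It remains to include the charging energy $UN(N-1)/2$ of a cluster with $N$
electrons. We use the periodic model with $z=0$. The offsets are now
uniform over the period $\Delta+2gU$ of the addition spectrum, as for
random offset charges\cite{mw}. We take $G_{ij}$ proportional to the
equilibrium rate of hops across the bond. To exponential accuracy, a hop
between states with excitation energies ${\cal E}$ and ${\cal E}'$
contributes $e^{-\max({\cal E},{\cal E}')/kT}$, which agrees with
Eq.~(\ref{G}) at $U=0$. The least energy of a cluster with $n$ extra
electrons is convex in $n$, with its minimum at $n=0$. Among the hops
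$(n,n')\to(n-1,n'+1)$, the cheapest one therefore has $n\in\{0,1\}$ and
$n'\in\{-1,0\}$. These four hops give Eq.~(\ref{ab}) again, where $a_i$
and $b_i$ are now the costs of adding and removing an electron. Thus
Eq.~(\ref{perc}) still holds, with each of the $2g$ gaps of a period
increased by $U$.

At zero field, $2g-1$ of the gaps equal $U$. Hence
$F(E)\le[(2g-1)U+E]/(\Delta+2gU)$, and
$E^*\ge p_c(\Delta+2gU)-(2g-1)U$. At $B_1$ no gap exceeds $U+2\delta$, so
$F(E)\ge E/(U+2\delta)$ up to $E=U+2\delta$, and
$E^*\le p_c(U+2\delta)$. By Eq.~(\ref{perc}),
\begin{eqnarray}
E_c(0)-E_c(B_1)&\ge&p_c(g-2)\delta\nonumber\\
&&-[(1-p_c)g+p_c-{\textstyle\frac12}]\,U .
\label{smallU}
\end{eqnarray}
For large $g$ the MR is thus exponentially large whenever
$U<p_c\delta/(1-p_c)$. This limit is about $1.5\delta$ for a square array
and $0.45\delta$ for a cubic one.

The scale $\delta$ in this condition is sharp in the cubic array, where
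$p_c<1/2$. Suppose that
\begin{equation}
U>\frac{2p_c\delta}{1-2p_c}\approx1.65\,\delta .
\label{largeU}
\end{equation}
Every gap is at least $U$, so $E^*=p_c(U+\delta)<U/2$ at any field. For
$E<U/2$, a cluster has at most one addition energy in $[-E,E]$. This energy
is distributed with the uniform density $1/(U+\delta)$, however the levels
are arranged. The set of bonds with $\varepsilon_{ij}\le E$ therefore has
the same distribution at all fields. Since $E_c<U/2$ with probability
tending to one, the activation energy of a large array does not depend on
$B$. Level shifting can then act only on the prefactor.

A resistor network neglects the correlations between the occupations of
different clusters. Equations (\ref{perc}) and (\ref{smallU}) do not rely
on this approximation. Attach the array to two reservoirs, and consider the
master equation for the many-electron configurations $c$, with Gibbs
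weights $\pi(c)$ and rates $w$. Its linearization is Kirchhoff's law on the
graph of configurations\cite{spohn}, so that
\begin{equation}
R^{-1}\propto\min_f\sum\pi(c)\,w(c\to c')\,[\theta+f(c')-f(c)]^2 .
\end{equation}
The sum runs over transitions, and $\theta$ is the number of electrons that
a transition delivers to the second reservoir. The trial function
$f=\sum_iV_iN_i$ gives the network, whose activation energy is therefore a
lower bound on the exact one. For an upper bound, keep a single cycle of
transitions, in which one electron is carried along a path between the
reservoirs while all else stays in a ground state. The square brackets add
up to one around this cycle. The Cauchy--Schwarz inequality then bounds the
sum from below by $[\sum(\pi w)^{-1}]^{-1}$, taken over the cycle. As
$T\to0$, the activation energy of this expression is the largest $a_i$ on
the path. These are the two bounds that led to Eq.~(\ref{perc}).

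Exact symmetry of the clusters is not needed. If a deformation moves no
level by more than $\xi$, with or without the field, it changes $E_c$ by at
most $2\xi$. The drop $E_c(0)-E_c(B)$ is then reduced by at most $4\xi$.
For clusters of arbitrary shape in which only the spin levels split,
assumption (b) holds with $x_\alpha=0$ and with arbitrary matrix elements.
Equation (\ref{sign}) therefore applies to them at $U=0$, given (a).

Charging is the more serious restriction. For the gold clusters modeled in
Ref.~\cite{wmx}, $\delta\approx0.2$ meV, while $U$ is several hundred meV
divided by the dielectric constant. With random offset charges they lie far
inside the regime (\ref{largeU}), so we do not claim to explain the
experiments of Ref.~\cite{expt}. Strongly screened dots are better
candidates, and PbTe dots without a discernible charging energy have been
reported\cite{pbte}. All our low-temperature limits are taken within the
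nearest-neighbor model. In a real sample they apply until cotunneling or
variable-range hopping takes over, and we have not included long-range
Coulomb interactions\cite{skinner}.

In summary, level shifting lowers the activation energy of nearest-neighbor
hopping by a factor of the order of the shell degeneracy, and no splitting
pattern does parametrically better. The negative MR is exponentially large,
also in a macroscopic array. With random offsets and no charging, the
splitting itself never raises the mean resistance. The sign changes through
the tunneling matrix element, at $T^*\propto1/(Bd^2)$ for well-separated
clusters. The exponential effect persists up to a charging energy of the
order of the mean level spacing.

\end{document}
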